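\documentclass{article}

\usepackage{latexsym, amssymb, amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\def\R{\mathbb R}
\def\C{\mathbb C}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill $\Box$\par\bigskip}

\begin{document}

\title{The classification of taut distance-regular graphs\\ of diameter at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\Gamma$ be a bipartite distance-regular graph of diameter $D\ge 4$ and valency $k\ge 3$. The graph $\Gamma$ is called {\it taut} if it attains MacLean's eigenvalue bound and is not 2-homogeneous. For odd $D$, MacLean and Terwilliger characterized the taut graphs by means of the subconstituent algebra, and conjectured that their antipodal quotients are $Q$-polynomial. We prove this conjecture, extend the characterization to every $D$, and determine the graphs involved. We show that the following are equivalent: (i) $\Gamma$ is taut or 2-homogeneous; (ii) $\Gamma$ is antipodal and 2-thin; (iii) $\Gamma$ is a hypercube, a doubled Odd graph, or an antipodal graph of diameter 4 or 5. In particular, the doubled Odd graphs are the only taut graphs with $D\ge 6$. To settle the case $D=7$ we rule out the family of intersection arrays that Lang and Terwilliger left open in their classification of the almost-bipartite $Q$-polynomial distance-regular graphs. This completes that classification for diameter at least 3.
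\end{abstract}


\section{Introduction}

\noindent
Throughout this section $\Gamma$ is a bipartite distance-regular graph of diameter $D\ge 4$ and valency $k\ge 3$, with intersection numbers $b_i,c_i$ and eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$ (definitions are in Sections 2 and 3). Our aim is to classify the taut graphs. Before describing the results we review the taut condition and what is known about it.

\bigskip\noindent
Put $d=\lfloor D/2\rfloor$ and $\Delta=(k-2)(c_3-1)-(c_2-1)p^2_{22}$. One has $\Delta\ge 0$ by a result of Curtin \cite[Theorem 12]{curtin}. MacLean's bound \cite{mac1}, in the form given in \cite{mt}, reads
\begin{equation}\label{bound}
b_3\bigl(b_2(k-2)-(c_2-1)\theta_1^2\bigr)\bigl(b_2(k-2)-(c_2-1)\theta_d^2\bigr)
\ge b_1\Delta(\theta_1^2-b_2)(b_2-\theta_d^2).
\end{equation}
The graphs that attain this bound are of two kinds. Those with $\Delta=0$ are the {\it 2-homogeneous} graphs of Nomura, and those with $\Delta\ne0$ are called {\it taut}. Nomura \cite{nomura} showed that a 2-homogeneous graph with $D\ge 6$ is a hypercube.

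\bigskip\noindent
Less has been known about the taut graphs. For odd $D$, MacLean \cite{mac2} expressed their intersection numbers in terms of four parameters and showed that they are antipodal 2-covers. For even $D$ he expressed the intersection numbers in terms of $D/2$ parameters \cite{mac3}. MacLean and Terwilliger \cite{mt} then related the taut condition to the subconstituent algebra $T(x)$ of a vertex $x$. One calls $\Gamma$ {\it 2-thin with respect to $x$} if all irreducible $T(x)$-modules with endpoint 2 are thin. They proved that for odd $D$, the graph $\Gamma$ is taut or 2-homogeneous exactly when it is a 2-thin antipodal 2-cover \cite[Theorem 16.7]{mt}. They also conjectured that the antipodal quotient of a taut graph of odd diameter is $Q$-polynomial \cite[Conjecture 17.10]{mt}. The modules with endpoint 2 were studied further in \cite{mt2}, \cite{mm1}, \cite{mm2}.

\bigskip\noindent
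Our first result is that there is no taut graph of even diameter $D\ge 6$ (Theorems \ref{thm:six} and \ref{thm:eight}). Our second result is the conjecture of MacLean and Terwilliger (Theorem \ref{thm:qpoly}).

\bigskip\noindent
To explain our third result we recall some work of Lang and Terwilliger \cite{lt}. They showed that an almost-bipartite $Q$-polynomial distance-regular graph of diameter at least 3 is a polygon, a folded cube, or an Odd graph, with the possible exception of a two-parameter family of intersection arrays of diameter 3. Miklavi\v{c} \cite{mik} excluded the members of this family that have $c_2=1$. We exclude the whole family (Theorem \ref{thm:almost}).

\bigskip\noindent
These three results lead to our main theorem (Theorem \ref{thm:main}). For every $D\ge 4$, the following are equivalent: (i) $\Gamma$ is taut or 2-homogeneous; (ii) $\Gamma$ is antipodal and 2-thin with respect to every vertex; (iii) $b_{D-1}=1$ and $\Gamma$ is 2-thin with respect to some vertex; (iv) $\Gamma$ is a hypercube, a doubled Odd graph, or an antipodal graph of diameter 4 or 5. Thus for $D\ge 6$ the taut graphs are precisely the doubled Odd graphs. For $D\le 5$ the answer is a description and not a list. The antipodal graphs of diameters 4 and 5 in (iv) correspond to the symmetric nets and to the nonbipartite triangle-free strongly regular graphs, respectively, and we do not classify those objects.

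\bigskip\noindent
Several earlier ideas enter the proofs. For even $D\ge 6$ the halved graph of a taut graph is tight in the sense of Juri\v{s}i\'c, Koolen and Terwilliger \cite{jkt}, and the partition in Section 5 is the CAB partition of Juri\v{s}i\'c and Koolen \cite{jk1}. The two steps in the proof for $D=6$ parallel two known facts: a tight graph of diameter 3 is a Taylor graph \cite{jk2}, and the 6-cube is the only bipartite antipodal 2-cover of diameter 6 with $k\ge3$ \cite[Corollary 5.8.3]{bcn}. For odd $D$ we start from MacLean's observation \cite{mac1} that the entrywise product of the primitive idempotents for $\theta_1$ and $\theta_d$ is a combination of two primitive idempotents. The new point is that one of these two belongs to $-\theta_d$. The passage from there to the $Q$-polynomial property is closely related to Lang's work on leaves of representation diagrams \cite{lang1} and on three-term recurrent eigenvalues \cite{lang2}. In Section 9 we use a vanishing Krein parameter in the manner of Coolsaet and Juri\v{s}i\'c \cite{cj}. We give direct proofs of all these steps.


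\section{Preliminaries concerning distance-regular graphs}

This section fixes notation and lists the general facts that we use. The books \cite{bcn} and \cite{godsil} contain the background.

\bigskip\noindent
Let $\Gamma$ be a finite connected simple graph with vertex set $X$, distance function $\partial$ and diameter $D$. Write $\Gamma_i(x)=\{y\in X\mid \partial(x,y)=i\}$. The graph is {\it distance-regular} if $p^h_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$ depends only on $i$, $j$ and $h=\partial(x,y)$. Assume this is so. Put $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$ and $k=b_0$, with $c_0=b_D=0$. Then $c_i+a_i+b_i=k$, and $k_i=|\Gamma_i(x)|$ equals $b_0\cdots b_{i-1}/(c_1\cdots c_i)$. We always abbreviate $\mu=c_2$.

\bigskip\noindent
Give $V=\C^X$ its usual Hermitian inner product and orthonormal basis $\{\hat y\mid y\in X\}$. We write $v(y)$ for the $y$-coordinate of $v\in V$, and $\circ$ for the entrywise product of vectors, matrices or sequences. The distance matrices $A_0=I$, $A_1=A$, $A_2,\ldots,A_D$ have as their sum the all-ones matrix $J$. They form a basis of the Bose--Mesner algebra $M$, which is generated by $A$. Let $k=\theta_0>\cdots>\theta_D$ be the distinct eigenvalues of $A$, and let $E_h$ be the orthogonal projection onto the eigenspace of $\theta_h$. The {\it cosine sequence} $\sigma_0,\ldots,\sigma_D$ of $\theta_h$ is given by $\sigma_0=1$ and
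$$c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta_h\sigma_i\qquad(0\le i\le D).$$
These equations have a solution only for the eigenvalues of $A$. The matrix $E_h$ is a positive multiple of $\sum_i\sigma_iA_i$, and $A_iE_h=k_i\sigma_iE_h$. The graph is {\it $Q$-polynomial} if there are real numbers $u_0,\ldots,u_D$ and real polynomials $g_j$ of degree $j$ such that the matrices $\sum_i g_j(u_i)A_i$ $(0\le j\le D)$ are $E_0,\ldots,E_D$ in some order.

\bigskip\noindent
The graph $\Gamma$ is bipartite exactly when every $a_i$ is zero, and then $\theta_{D-h}=-\theta_h$. It is {\it almost-bipartite} if $a_D$ is the only nonzero $a_i$. It is {\it antipodal} if being at distance 0 or $D$ is an equivalence relation. The {\it Odd graph} $O_k$ has as vertices the $(k-1)$-subsets of a $(2k-1)$-set, adjacent when disjoint. Its bipartite double is the {\it doubled Odd graph}, which has valency $k$ and diameter $2k-1$.

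\begin{lemma}\label{lem:std}
{\rm \cite[Sections 1.11, 4.1, 4.2]{bcn}, \cite[Section 13.2]{godsil}}
The following hold for a distance-regular graph $\Gamma$ of diameter $D\ge3$.
\begin{description}
\item[(i)] $c_1\le\cdots\le c_D$, and $c_i\le b_j$ whenever $i+j\le D$.
\item[(ii)] The cosine sequence of $\theta_h$ has exactly $h$ sign changes, zero terms being ignored. The cosine sequence of $\theta_1$ is strictly decreasing.
\item[(iii)] $\Gamma$ is antipodal if and only if $b_i=c_{D-i}$ for all $i\ne\lfloor D/2\rfloor$.
\item[(iv)] Suppose $\Gamma$ is bipartite and antipodal with $D=2d+1$. Then the antipodal classes have size 2, and $b_i=c_{D-i}$ for all $i$. The antipodal quotient $\Sigma$ is an almost-bipartite distance-regular graph of diameter $d$ and valency $k$, and $\Gamma$ is its bipartite double. The cosine sequence of $\theta_h$ satisfies $\sigma_{D-i}=(-1)^h\sigma_i$. The cosine sequences of $\Sigma$ are the sequences $\sigma_0,\ldots,\sigma_d$ obtained from even $h$.
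\end{description}
\end{lemma}

\begin{lemma}\label{lem:krein}
{\rm \cite{cgs}} If $E_h(E_i\circ E_j)=0$, then $E_h(v\circ w)=0$ for all $v\in E_iV$ and $w\in E_jV$.
\end{lemma}
\begin{proof}
The trace of $E_h(E_i\circ E_j)$ equals $\sum_{y,z\in X}\|E_h(E_i\hat y\circ E_j\hat z)\|^2$.
\end{proof}

\begin{theorem}\label{thm:lt}
{\rm \cite[Theorem 1.1, Remarks 1.2, 1.4]{lt}}
Let $\Sigma$ be an almost-bipartite $Q$-polynomial distance-regular graph of diameter $d\ge3$. Suppose $\Sigma$ is not the $(2d+1)$-gon, the folded $(2d+1)$-cube, or $O_{d+1}$. Then $d=3$, and there is an integer $\beta<-2$ such that
$$k=1+(\beta^2-1)\bigl(\beta(\beta+2)-(\beta+1)\mu\bigr),\qquad
c_3=-(\beta+1)\bigl(\beta^2+\beta-1-(\beta+1)\mu\bigr).$$
The eigenvalues of $\Sigma$ other than $k$ are
$$(\beta+1)(\beta^2+\beta-1-\beta\mu),\qquad \beta^2+\beta-1-(\beta+1)\mu,\qquad 1-\beta-\beta^2.$$
\end{theorem}


\section{The subconstituent algebra and the local eigenvalues}

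Here we collect the results of \cite{mt} that we need. Statement numbers refer to the arXiv version of that paper.

\begin{notation}\label{not:main}\rm
From now on $\Gamma$ is a bipartite distance-regular graph with $D\ge4$ and $k\ge3$, and $d=\lfloor D/2\rfloor$. We call $\Gamma$ {\it extremal} if equality holds in (\ref{bound}), that is, if $\Gamma$ is taut or 2-homogeneous. The cosine sequences of $\theta_1$ and $\theta_d$ are written $\sigma_0,\ldots,\sigma_D$ and $\rho_0,\ldots,\rho_D$, respectively. We fix a vertex $x$, let $E_i^*$ be the orthogonal projection onto ${\rm Span}\{\hat y\mid y\in\Gamma_i(x)\}$, and put $s_i=A_i\hat x$.
\end{notation}

\noindent
We have $\mu A_2=A^2-kI$ and $\mu p^2_{22}=b_2(c_3-1)+\mu(k-2)$. Also $\theta_d=0$ if $D$ is even, and $\theta_d>0$ if $D$ is odd.

\bigskip\noindent
The {\it subconstituent algebra} $T=T(x)$ is generated by $A,E_0^*,\ldots,E_D^*$ \cite{terw}. The space $V$ is an orthogonal direct sum of irreducible $T$-modules. An irreducible $T$-module $W\subseteq V$ is {\it thin} if $\dim E_i^*W\le1$ for all $i$, and its {\it endpoint} is the least $i$ with $E_i^*W\ne0$.

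\bigskip\noindent
By the {\it local graph} we mean the graph on $\Gamma_2(x)$ in which two vertices are joined when they are at distance 2 in $\Gamma$. Its adjacency matrix $\breve A$ is the restriction of $E_2^*A_2E_2^*$ to $E_2^*V$. Let
$$Y=\{Av\mid v\in E_1^*V,\ \langle v,s_1\rangle=0\},$$
and let $U$ be the span of the spaces $E_2^*W$, where $W$ runs over the irreducible $T$-modules with endpoint 2. For $j\in\{1,d\}$ put
$$\tilde\theta_j=-1-\frac{b_2b_3}{\theta_j^2-b_2},\qquad U_j=\{v\in U\mid \breve Av=\tilde\theta_jv\}.$$

\begin{lemma}\label{lem:mt}
{\rm \cite[Sections 9--11, 15]{mt}} With reference to Notation \ref{not:main}, the following hold.
\begin{description}
\item[(i)] $E_2^*V$ is the orthogonal direct sum of $\C s_2$, $Y$ and $U$, and each of these is $\breve A$-invariant. The matrix $\breve A$ acts as $p^2_{22}$ on $s_2$ and as $b_3-1$ on $Y$. If $v,w\in E_1^*V$ are orthogonal to $s_1$, then $\langle Av,Aw\rangle=b_2\langle v,w\rangle$.
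\item[(ii)] $\tilde\theta_1<-1$ and $\tilde\theta_d\ge0$. If $D$ is even then $\tilde\theta_d=b_3-1$.
\item[(iii)] $E_1U_1=0$ and $E_dU_d=0$.
\item[(iv)] If $v\in U$ and $\dim Mv\le D-2$, then $v\in U_1$ or $v\in U_d$.
\item[(v)] $\Gamma$ is extremal if and only if $U=U_1+U_d$.
\end{description}
\end{lemma}

\noindent
Parts (iii) and (iv) are from \cite[Lemma 11.5, Corollary 11.6]{mt}. Part (v) is the case of equality in the proof of (\ref{bound}) given in \cite[Section 15]{mt}. It holds for every choice of $x$.

\begin{lemma}\label{lem:known}
With reference to Notation \ref{not:main}, the following hold.
\begin{description}
\item[(i)] {\rm \cite[Theorem 42]{curtin}, \cite[Theorem 1.2]{nomura}} If $\Gamma$ is 2-homogeneous then it is antipodal. If in addition $D\ge6$, then $\Gamma$ is the $D$-cube.
\item[(ii)] {\rm \cite[Theorem 16.7]{mt}} If $\Gamma$ is extremal and $D$ is odd, then $\Gamma$ is antipodal and 2-thin with respect to every vertex.
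\item[(iii)] If $D$ is odd, then $(-1)^{\lfloor i/2\rfloor}\rho_i>0$ for $0\le i\le D$.
\end{description}
\end{lemma}
\begin{proof}
Only (iii) needs comment. Put $p_i=k_i\rho_i+k_{i-2}\rho_{i-2}+\cdots$, with $p_{-1}=p_{-2}=0$. By \cite[Lemma 5.6]{mt} we have $(-1)^{\lfloor i/2\rfloor}p_i>0$ for $0\le i\le D-2$ and $p_{D-1}=p_D=0$. Now use $k_i\rho_i=p_i-p_{i-2}$.
\end{proof}


\section{The local graph for even diameter}

\begin{notation}\label{not:even}\rm
In Sections 4--6 we assume that $\Gamma$ is taut and $D$ is even. We put
$$n=k/\mu,\quad \alpha=c_3-1,\quad r=b_3-1,\quad p=p^2_{22},\quad m=-\tilde\theta_1,\quad t=m-1.$$
Thus $\alpha+r=k-2$, $k_2=n(k-1)$, $p=(n-1)\alpha+k-2$ and $p-r=n\alpha$. We have $\alpha\ge1$ since $\Delta>0$, and $t>0$ by Lemma \ref{lem:mt}(ii).
\end{notation}

\noindent
By Lemma \ref{lem:mt}, $E_2^*V$ is the sum of $\C s_2$, $Y+U_d$ and $U_1$, on which $\breve A$ acts as $p$, $r$ and $-m$, respectively. These three scalars are distinct.

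\begin{lemma}\label{lem:srg}
With reference to Notation \ref{not:even}, the following hold.
\begin{description}
\item[(i)] $p=m(k-2)$ and $(n-1)\alpha=(k-2)t$.
\item[(ii)] $n$ and $m$ are integers, both at least 2.
\item[(iii)] $r+m$ divides $m(n-1)(k-1)$.
\end{description}
\end{lemma}
\begin{proof}
(i) The matrix $(\breve A-rI)(\breve A+mI)$ vanishes on the orthogonal complement of $s_2$, so all its entries are equal. Its diagonal entries are $p-rm$. Taking row sums gives $(p-r)(p+m)=k_2(p-rm)$, that is, $\alpha(p+m)=(k-1)(p-rm)$. Since $k-1-\alpha=b_3$ and $\alpha+(k-1)r=(k-2)b_3$, this says $p=m(k-2)$. The second equation follows from $p=(n-1)\alpha+k-2$.

\noindent (ii) Since $\theta_d=0$, the rational number $-n$ is an eigenvalue of $A_2$, hence an integer. Since $\breve A$ has trace zero, $-m$ is an eigenvalue of $\breve A$. It is rational by (i), hence an integer. Finally $n>1$ because $b_2>0$, and $m>1$ because $t>0$.

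\noindent (iii) Let $f$ be the multiplicity of $r$ as an eigenvalue of $\breve A$. The trace gives $p+fr-(k_2-1-f)m=0$, so $f(r+m)=m(k_2-1)-p=m(n-1)(k-1)$.
\end{proof}

\begin{lemma}\label{lem:e}
With reference to Notation \ref{not:even}, assume $D\ge6$ and put $e=\alpha-\mu t$. Then
$$(n-1)e=(\mu-2)t,\qquad e\ge0,\qquad 2\le\mu\le e+t.$$
\end{lemma}
\begin{proof}
The equation is Lemma \ref{lem:srg}(i) with $k=n\mu$. Since $c_3\le b_3$ we have $r\ge\alpha>0$, so $t/(n-1)=\alpha/(k-2)$ lies strictly between 0 and 1. If $\mu=1$, this number would equal the integer $-e$. Hence $\mu\ge2$, and so $e\ge0$. Finally
$$0<\Delta=(k-2)\bigl(\alpha-(\mu-1)m\bigr)=(k-2)(e+t-\mu+1).$$
\end{proof}


\section{A partition of the local graph}

We keep Notation \ref{not:even}. Let $i$ be even with $2\le i\le D$, and let $z\in\Gamma_i(x)$. Let $Z_-$, $Z_0$, $Z_+$ consist of the vertices of $\Gamma_2(x)$ at distance $i-2$, $i$, $i+2$ from $z$, respectively. Counting paths of length 2 from $x$ gives
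\begin{equation}\label{sizes}
\mu|Z_-|=c_ic_{i-1},\qquad \mu|Z_0|=c_i(b_{i-1}-1)+b_i(c_{i+1}-1),\qquad \mu|Z_+|=b_ib_{i+1},
\end{equation}
where the terms with a factor $b_D$ are zero. Let $\varphi$ and $\psi$ be the components orthogonal to $s_2$ of the vectors
$$\sum_{y\in\Gamma_2(x)}\sigma_{\partial(y,z)}\hat y,\qquad \sum_{y\in\Gamma_2(x)}\rho_{\partial(y,z)}\hat y,$$
respectively. Both $\varphi$ and $\psi$ are constant on each of $Z_-,Z_0,Z_+$.

\begin{lemma}\label{lem:phipsi}
We have $\breve A\varphi=r\varphi$ and $\breve A\psi=-m\psi$. If $Z_0$ is nonempty, then $\varphi$ and $\psi$ are nonzero.
\end{lemma}
\begin{proof}
The two displayed vectors are multiples of $E_2^*E_1\hat z$ and $E_2^*E_d\hat z$. By Lemma \ref{lem:mt}(iii) the first is orthogonal to $U_1$ and the second to $U_d$. The second is also orthogonal to $Y$, because $AE_d=0$. This gives the two equations.

The set $Z_-$ is nonempty, and $\sigma_{i-2}\ne\sigma_i$ by Lemma \ref{lem:std}(ii). Since $\theta_d=0$ we have
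\begin{equation}\label{rhoeven}
c_j\rho_{j-1}+b_j\rho_{j+1}=0\qquad(j\mbox{ odd}),
\end{equation}
so $\rho_0,\rho_2,\ldots,\rho_D$ are nonzero and alternate in sign. The last assertion follows.
\end{proof}

\begin{corollary}\label{cor:last}
With reference to Notation \ref{not:even}, $b_{D-1}=1$.
\end{corollary}
\begin{proof}
Take $i=D$, so that $Z_+$ is empty. If $Z_0$ were nonempty, then $\varphi$ and $\psi$ would be proportional eigenvectors with different eigenvalues. So $Z_0$ is empty, and (\ref{sizes}) gives the result.
\end{proof}

\noindent
For even $i$ with $2\le i\le D-2$ we have $c_{i+1}\ge c_3>1$. So we may define
\begin{equation}\label{pidef}
\pi_i=\frac{c_i(b_{i-1}-1)}{c_i(b_{i-1}-1)+b_i(c_{i+1}-1)},
\end{equation}
and $0\le\pi_i<1$.

\begin{theorem}\label{thm:cab}
With reference to Notation \ref{not:even}, let $i$ be even with $2\le i\le D-2$. In the local graph, every vertex of $Z_0$ has exactly $m\pi_ic_{i-1}$ neighbours in $Z_-$ and exactly $m(1-\pi_i)b_{i+1}$ neighbours in $Z_+$. Moreover
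\begin{equation}\label{convex}
(1-\pi_i)c_{i-1}+\pi_ib_{i+1}=1+r/m.
\end{equation}
\end{theorem}
\begin{proof}
All three cells are nonempty. By Lemma \ref{lem:phipsi}, the eigenvectors $s_2,\varphi,\psi$ form a basis for the space of vectors in $E_2^*V$ that are constant on the cells. So the partition is equitable, and its quotient matrix has eigenvalues $p,r,-m$.

The mean of $\rho_{\partial(y,z)}$ over $y\in\Gamma_2(x)$ is $\rho_2\rho_i=-\rho_i/(k-1)$. By this and (\ref{rhoeven}), a nonzero multiple of $\psi$ takes the values
$$-\frac{b_{i-1}-1}{c_{i-1}},\qquad 1,\qquad -\frac{c_{i+1}-1}{b_{i+1}}$$
on $Z_-,Z_0,Z_+$. The local graph has valency $p=m(k-2)$ and no edge between $Z_-$ and $Z_+$. Evaluating $\breve A\psi=-m\psi$ at a vertex of $Z_-$, we find that this vertex has $m(b_{i-1}-1)$ neighbours in $Z_0$, and hence $m(c_{i-1}-1)$ in $Z_-$. In the same way a vertex of $Z_+$ has $m(c_{i+1}-1)$ neighbours in $Z_0$ and $m(b_{i+1}-1)$ in $Z_+$. Counting the edges between cells and using (\ref{sizes}) gives the first assertion. The trace of the quotient matrix is therefore
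$$m(c_{i-1}-1)+m(b_{i+1}-1)+p-m\pi_ic_{i-1}-m(1-\pi_i)b_{i+1}.$$
Equating this with $p+r-m$ gives (\ref{convex}).
\end{proof}

\begin{corollary}\label{cor:nu}
With reference to Notation \ref{not:even}, the number $\nu=m(1-\pi_{D-2})$ is a positive integer, and $\nu(c_{D-3}-1)=r$.
\end{corollary}
\begin{proof}
Take $i=D-2$ in Theorem \ref{thm:cab} and use $b_{D-1}=1$.
\end{proof}


\section{Taut graphs of even diameter}

\begin{theorem}\label{thm:six}
There is no taut graph of diameter 6.
\end{theorem}
\begin{proof}
Suppose there is one, and use Notation \ref{not:even}. Corollary \ref{cor:nu} gives $r=\nu\alpha$. Hence $k-2=(\nu+1)\alpha$, and $n=(\nu+1)t+1$ by Lemma \ref{lem:srg}(i). Since $c_5=k-1$, equation (\ref{pidef}) with $i=4$ gives $(m-\nu)(\nu+1)b_4=\nu^2c_4$. Substituting $c_4=k-b_4$ we get $nb_4=\nu^2k$, so $b_4=\mu\nu^2$.

We show that $\nu=1$. Fix $z\in\Gamma_6(x)$, and count the pairs $(y,w)$ with $y\in\Gamma_2(x)$, $w\in\Gamma_2(y)\cap\Gamma_6(z)$ and $w\ne x$. Since $b_5=1$, we have $\Gamma_2(x)\subseteq\Gamma_4(z)$. So each $y$ lies in $b_4b_5/\mu-1=\nu^2-1$ pairs. Any $w$ that occurs is at distance 4 from $x$, and so lies in $c_3c_4/\mu$ pairs. As $k_6=b_2b_3b_4/(\mu c_3c_4)$, we obtain
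$$n(k-1)(\nu^2-1)<k_6c_3c_4/\mu=(n-1)b_3\nu^2.$$
Thus $(k-1)(\nu^2-1)<b_3\nu^2$. With $k-1=(\nu+1)\alpha+1$ and $b_3=\nu\alpha+1$ this becomes $\alpha(\nu^2-\nu-1)<1$. Hence $\nu=1$.

Now $k=2\alpha+2$ and $n=2t+1$, and $\mu=2e+2$ by Lemma \ref{lem:e}. Put
$$N=2(r+m)=k+n-1=n(\mu+1)-1.$$
By Lemma \ref{lem:srg}(iii), $N$ divides $(n^2-1)(k-1)$. Since $k-1\equiv-n\pmod N$ and $\gcd(n,N)=1$, it divides $n^2-1$. So it divides $n^2-1-N=n(n-\mu-1)$, and hence $n-\mu-1$. But $\mu\le e+t$ gives $\mu\le n-3$, so that $0<n-\mu-1<N$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:mu2}
With reference to Notation \ref{not:even}, assume $D\ge8$. Then
$$\mu=2,\qquad t\ge2,\qquad c_3=2t+1,\qquad r=k-2m,\qquad k-m\le m(m-1)(m-2).$$
Moreover $t$ does not divide $r$.
\end{lemma}
\begin{proof}
Since $c_3\le b_5$, equation (\ref{convex}) with $i=4$ gives $c_3\le1+r/m$. That is, $k-2\ge(m+1)\alpha$. By Lemma \ref{lem:srg}(i) this means
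\begin{equation}\label{nbig}
n-1\ge t(t+2).
\end{equation}
So Lemma \ref{lem:e} gives $e(t+2)\le\mu-2\le e+t-2$, which forces $e=0$. The same lemma now gives $\mu=2$, $t\ge2$ and $\alpha=2t$. Hence $r=k-2m$.

By Lemma \ref{lem:srg}(iii), $k-m$ divides $m(k-1)(k-2)$. So it divides the positive integer $m(m-1)(m-2)$. Suppose $t$ divides $r$. Then $k-m=r+t+1$ is prime to $t=m-1$, and so divides $m(m-2)$. But $k=2n\ge2m^2$ by (\ref{nbig}), so $k-m>m(m-2)>0$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:c5}
With reference to Notation \ref{not:even}, assume $D\ge8$. Then $c_4=2m$ and $c_5=2mt+1$.
\end{lemma}
\begin{proof}
Write $\pi=\pi_4$. By (\ref{convex}) and Lemma \ref{lem:mu2},
\begin{equation}\label{pi4}
m\pi(b_5-c_3)=r-2mt=k-2m^2.
\end{equation}
Since $t$ does not divide $r$, we have $b_5\ne c_3$. Hence $b_5>c_3$.

Fix $z\in\Gamma_4(x)$ and $u\in\Gamma_1(x)\cap\Gamma_3(z)$. As $\mu=2$, each vertex of $\Gamma_2(x)$ is adjacent in $\Gamma$ to exactly two neighbours of $x$, and each pair of neighbours of $x$ arises from exactly one vertex. The vertex $u$ is adjacent in $\Gamma$ to $c_3$ vertices of $Z_-$. These pair $u$ with $c_3$ other vertices of $\Gamma_1(x)\cap\Gamma_3(z)$. So $c_4\ge c_3+1=2m$.

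Suppose $c_4>2m$. Then there is $u'\ne u$ in $\Gamma_1(x)\cap\Gamma_3(z)$ such that the common neighbour $y\ne x$ of $u$ and $u'$ lies in $Z_0$. Each of $u,u'$ is adjacent to $c_3$ vertices of $Z_-$. These $2c_3$ vertices are distinct, because $x$ and $y$ are the only common neighbours of $u$ and $u'$. They are all joined to $y$ in the local graph. So $m\pi\ge2$ by Theorem \ref{thm:cab}. Now (\ref{pi4}) gives $k-2m^2\ge2(k-c_5-c_3)$, that is,
$$2c_5\ge k+2t^2>k.$$
Hence $c_5>b_5$, and $D=8$ by Lemma \ref{lem:std}(i). Corollary \ref{cor:nu} gives $\nu(c_5-1)=r$, while $2(c_5-1)>k-2>r$. So $\nu=1$ and $c_5=b_3$. This contradicts $b_5\ne c_3$. Therefore $c_4=2m$.

Now $b_4=r=b_3-1$, so (\ref{pidef}) gives $\pi(c_5-1)=2m(1-\pi)$. Equation (\ref{convex}) reads
$$(1-\pi)(2m-1)+\pi(k-1)-\pi(c_5-1)=k/m-1.$$
Together these give $\pi=1/m$, and then $c_5-1=2mt$.
\end{proof}

\begin{theorem}\label{thm:eight}
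There is no taut graph of even diameter $D\ge8$.
\end{theorem}
\begin{proof}
Suppose there is one, and use Notation \ref{not:even}. We claim that $b_7\equiv1\pmod t$. For $D=8$ this follows from Corollary \ref{cor:last}. Let $D\ge10$. By Lemmas \ref{lem:mu2} and \ref{lem:c5},
$$1+r/m=k/m-1\le(m-1)(m-2)<c_5.$$
So (\ref{convex}) with $i=6$ gives $b_7<k/m-1<c_5$. By Lemma \ref{lem:std}(i), $D=10$. As $m\ge3$ we have $c_7-1>k-k/m>r/2$. Corollary \ref{cor:nu} now gives $\nu=1$ and $c_7=b_3$. Hence $b_7=c_3=2t+1$, and the claim is proved.

By Theorem \ref{thm:cab} the number $N=m(1-\pi_6)b_7$ is an integer, and
$$N(c_5-b_7)=b_7(r+m-mb_7).$$
Each of $c_5$, $b_7$, $m$ is congruent to 1 modulo $t$. So $t$ divides $r$, contrary to Lemma \ref{lem:mu2}.
\end{proof}


\section{Entrywise products for odd diameter}

\begin{notation}\label{not:odd}\rm
In Sections 7 and 8 we assume that $\Gamma$ is extremal and $D=2d+1$. We put $\theta=\theta_1$, $\theta'=\theta_d$, $\kappa=\theta\theta'/k$ and
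$$\Phi(\lambda)=\lambda^2-k-k(k-1)\sigma_2\rho_2-\frac{\mu\theta\theta'}{b_2}(\lambda-\kappa).$$
For a real sequence $f=(f_0,\ldots,f_D)$ we define sequences $Lf$ and $\delta f$ by
$$(Lf)_i=c_if_{i-1}+b_if_{i+1}\quad(0\le i\le D),\qquad \delta f_i=f_{i+1}-f_{i-1}\quad(1\le i\le D-1).$$
\end{notation}

\noindent
Note that $A\sum_if_iA_i=\sum_i(Lf)_iA_i$. The graph $\Gamma$ is antipodal by Lemma \ref{lem:known}(ii). So by Lemmas \ref{lem:std} and \ref{lem:known}(iii),
\begin{equation}\label{signs}
\sigma_i>0\ \ (0\le i\le d),\qquad \delta\sigma_i<0,\quad \rho_{i+1}\,\delta\rho_i>0\ \ (1\le i\le D-1).
\end{equation}
The next lemma is a form of MacLean's result on taut pairs \cite{mac1}. We deduce it from Lemma \ref{lem:mt}.

\begin{lemma}\label{lem:prod}
With reference to Notation \ref{not:odd}, $\Phi(A)(\varphi\circ\psi)=0$ for all real vectors $\varphi\in E_1V$ and $\psi\in E_dV$. The polynomial $\Phi$ has real roots $\tau,\tau'$ with $\tau>\kappa>\tau'$.
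\end{lemma}
\begin{proof}
Since $x$ is arbitrary, it is enough to check the $x$-coordinate. We have $\langle\varphi,s_j\rangle=k_j\sigma_j\varphi(x)$ and $\langle\psi,s_j\rangle=k_j\rho_j\psi(x)$. Let $\varphi',\psi'$ be the components of $E_1^*\varphi,E_1^*\psi$ orthogonal to $s_1$. As $k\sigma_1\rho_1=\kappa$,
$$\bigl(A(\varphi\circ\psi)\bigr)(x)=\langle E_1^*\varphi,E_1^*\psi\rangle=\kappa\varphi(x)\psi(x)+\langle\varphi',\psi'\rangle.$$
If $v\in E_1^*V$ is orthogonal to $s_1$, then $\langle\varphi,Av\rangle=\theta\langle\varphi',v\rangle=\theta b_2^{-1}\langle A\varphi',Av\rangle$. So the component of $E_2^*\varphi$ in $Y$ is $\theta b_2^{-1}A\varphi'$. Likewise that of $E_2^*\psi$ is $\theta'b_2^{-1}A\psi'$. By Lemma \ref{lem:mt}(iii),(v), the components of $E_2^*\varphi$ and $E_2^*\psi$ in $U$ lie in $U_d$ and $U_1$, respectively, and so are orthogonal. Hence
$$\bigl(A_2(\varphi\circ\psi)\bigr)(x)=\langle E_2^*\varphi,E_2^*\psi\rangle=k_2\sigma_2\rho_2\varphi(x)\psi(x)+\theta\theta'b_2^{-1}\langle\varphi',\psi'\rangle.$$
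Eliminating $\langle\varphi',\psi'\rangle$ and using $\mu A_2=A^2-kI$ gives the first assertion.

We have $k(k-1)\sigma_2=\theta^2-k$ and $k(k-1)\rho_2=\theta'^2-k$. So
$$\Phi(\kappa)=-\frac{(k^2-\theta^2)(k^2-\theta'^2)}{k^2(k-1)}<0,$$
which gives the second assertion.
\end{proof}

\noindent
Taking $\varphi=\sum_i\sigma_is_i$ and $\psi=\sum_i\rho_is_i$ in Lemma \ref{lem:prod}, we get
\begin{equation}\label{PhiL}
\Phi(L)(\sigma\circ\rho)=0.
\end{equation}

\begin{theorem}\label{thm:root}
With reference to Notation \ref{not:odd}, the smaller root of $\Phi$ is $\tau'=-\theta_d$.
\end{theorem}
\begin{proof}
Put $\varepsilon=(\tau-L)(\sigma\circ\rho)$. Then $L\varepsilon=\tau'\varepsilon$ by (\ref{PhiL}), and $\varepsilon_0=\tau-\kappa>0$. So $\tau'=\theta_h$ for some $h$, and $\varepsilon$ has exactly $h$ sign changes. Since $\tau'<\kappa<\theta_d$, we have $h\ge d+1$. As $\theta_{d+1}=-\theta_d$, it remains to show $h\le d+1$.

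Because $b_i+c_i=k$, any two sequences $f,g$ satisfy
$$\bigl(L(f\circ g)\bigr)_i=k^{-1}(Lf)_i(Lg)_i+k^{-1}b_ic_i\,\delta f_i\,\delta g_i\qquad(1\le i\le D-1).$$
Therefore
$$\varepsilon_i=(\tau-\kappa)\sigma_i\rho_i-k^{-1}b_ic_i\,\delta\sigma_i\,\delta\rho_i\qquad(1\le i\le D-1).$$
Let $i$ be even with $2\le i\le d$. By (\ref{signs}) and Lemma \ref{lem:known}(iii), both $(\tau-\kappa)\sigma_i\rho_i$ and $-\delta\sigma_i\,\delta\rho_i$ have sign $(-1)^{i/2}$. So $\varepsilon_i$ has this sign too. Putting $j=\lfloor d/2\rfloor$, we see that $\varepsilon_0,\varepsilon_1,\ldots,\varepsilon_{2j}$ has exactly $j$ sign changes, and its last term is nonzero.

By Lemma \ref{lem:std}(iv), $L$ commutes with reversal of sequences and $\sigma_{D-i}\rho_{D-i}=(-1)^{d+1}\sigma_i\rho_i$. Hence $\varepsilon_{D-i}=(-1)^{d+1}\varepsilon_i$, and $\varepsilon_{D-2j},\ldots,\varepsilon_D$ also has $j$ sign changes. Consider the middle stretch $\varepsilon_{2j},\ldots,\varepsilon_{D-2j}$. If $d$ is even, it is $\varepsilon_d,-\varepsilon_d$, so $h=2j+1=d+1$. If $d$ is odd, it is $\varepsilon_{d-1},\varepsilon_d,\varepsilon_d,\varepsilon_{d-1}$, so $h\le2j+2=d+1$.
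\end{proof}


\section{The antipodal quotient}

We now turn Theorem \ref{thm:root} into a linear recurrence, and then prove \cite[Conjecture 17.10]{mt}.

\begin{lemma}\label{lem:ttr}
With reference to Notation \ref{not:odd}, put $u_i=(-1)^i\sigma_i$. There are real numbers $\beta,\gamma$ such that
\begin{equation}\label{ttr}
u_{i-1}+u_{i+1}=\beta u_i+\gamma\qquad(1\le i\le D-1).
\end{equation}
\end{lemma}
\begin{proof}
Fix distinct neighbours $y,z$ of $x$. For $w\in X$ put $\chi(w)=(\partial(z,w)-\partial(y,w))/2$. Then $\chi$ vanishes at $x$ and on $\Gamma_D(x)$. For $1\le i\le D-1$ it takes the value 1 on the nonempty subset $\Gamma_{i-1}(y)\cap\Gamma_{i+1}(z)$ of $\Gamma_i(x)$. To a real sequence $g=(g_1,\ldots,g_{D-1})$ we attach the vector $g^\sharp\in V$ given by $g^\sharp(w)=g_{\partial(x,w)}\chi(w)$, read as 0 when $\chi(w)=0$. The map $g\mapsto g^\sharp$ is linear and injective, and
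\begin{equation}\label{sharp}
(\delta f)^\sharp=\sum_if_iA_i(\hat z-\hat y)
\end{equation}
for every $f=(f_0,\ldots,f_D)$. Every $g$ has the form $\delta f$, so $g^\sharp\in M(\hat z-\hat y)$. The eigenspaces of $A$ on $M(\hat z-\hat y)$ have dimension at most 1. Hence the space
$$K=\{g\mid\Phi(A)g^\sharp=0\}$$
has dimension at most 2.

We claim that $K$ contains the four sequences
$$\sigma_i\,\delta\rho_i,\qquad (-1)^i\delta\rho_i,\qquad \rho_i\,\delta\sigma_i,\qquad \delta(\sigma\circ\rho)_i\qquad(1\le i\le D-1).$$
The vector attached to the first is $(\sum_i\sigma_is_i)\circ(\delta\rho)^\sharp$, and $(\delta\rho)^\sharp\in E_dV$ by (\ref{sharp}). So the first sequence is in $K$ by Lemma \ref{lem:prod}, and the third is in $K$ for the same reason. The fourth is in $K$ by (\ref{PhiL}) and (\ref{sharp}). The second is $-\delta\rho'$, where $\rho'_i=(-1)^i\rho_i$ is the cosine sequence of $-\theta_d$. It is in $K$ by Theorem \ref{thm:root} and (\ref{sharp}). This proves the claim.

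By (\ref{signs}), $\delta\rho_i$ is never zero and $\sigma_1,\sigma_2>0$. So the first two sequences are linearly independent, and they span $K$. Direct expansion, using $L\sigma=\theta\sigma$, $L\rho=\theta'\rho$ and $b_i+c_i=k$, gives
$$k\,\delta(\sigma\circ\rho)_i=\bigl(k(\sigma_{i-1}+\sigma_{i+1})-\theta\sigma_i\bigr)\delta\rho_i+\theta'\rho_i\,\delta\sigma_i.$$
Thus the sequence $(\sigma_{i-1}+\sigma_{i+1})\delta\rho_i$ lies in $K$. Dividing by $\delta\rho_i$, we see that $\sigma_{i-1}+\sigma_{i+1}$ is a fixed linear combination of $\sigma_i$ and $(-1)^i$. This is (\ref{ttr}).
\end{proof}

\begin{theorem}\label{thm:qpoly}
If $\Gamma$ is taut or 2-homogeneous and $D$ is odd, then the antipodal quotient of $\Gamma$ is $Q$-polynomial.
\end{theorem}
\begin{proof}
Let $u$ be as in Lemma \ref{lem:ttr}, so that $Lu=-\theta u$ and $u_{D-i}=u_i$. Define $u_{-1}$ so that (\ref{ttr}) holds for $i=0$ as well. By (\ref{ttr}) the quantity
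$$u_i^2-\beta u_iu_{i+1}+u_{i+1}^2-\gamma(u_i+u_{i+1})$$
is a constant $\omega$ for $-1\le i\le D-1$. Using (\ref{ttr}) again we get $u_{i-1}u_{i+1}=u_i^2-\gamma u_i-\omega$ for $0\le i\le d$. For these $i$, the numbers $t_j(i)=c_iu_{i-1}^j+b_iu_{i+1}^j$ therefore satisfy $t_0(i)=k$, $t_1(i)=-\theta u_i$ and
$$t_{j+1}(i)=(\beta u_i+\gamma)t_j(i)-(u_i^2-\gamma u_i-\omega)t_{j-1}(i)\qquad(j\ge1).$$
By induction on $j$, there is a polynomial of degree at most $j$ whose value at $u_i$ is $t_j(i)$ for $0\le i\le d$.

Let $H$ be the $(d+1)$-dimensional space of sequences $f$ with $f_{D-i}=f_i$. It is $L$-invariant. Let $H_j\subseteq H$ be the span of the entrywise powers $u^0,\ldots,u^j$. We have just shown that $LH_j\subseteq H_j$. The numbers $u_0,\ldots,u_d$ are distinct, because $\sigma_0>\cdots>\sigma_d>0$. So $\dim H_j=j+1$ for $0\le j\le d$. Since $L$ is diagonalizable, each such $H_j$ contains an eigenvector $(g_j(u_i))_i$ with $g_j$ a polynomial of degree exactly $j$. By Lemma \ref{lem:std}(iv) these $d+1$ eigenvectors, restricted to $0\le i\le d$, are multiples of the $d+1$ cosine sequences of the antipodal quotient. Hence the quotient is $Q$-polynomial.
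\end{proof}


\section{Almost-bipartite $Q$-polynomial graphs of diameter 3}

Our goal in this section is to show that the exceptional case of Theorem \ref{thm:lt} does not occur.

\begin{notation}\label{not:three}\rm
Suppose that $\Sigma$ is a graph as in Theorem \ref{thm:lt}. In this section $X$, $V$, $A_i$ and the intersection numbers refer to $\Sigma$. Put $q=-\beta-1\ge2$ and
$$P=q^2+q-1,\qquad R=P+q\mu,\qquad S=R+\mu,\qquad N=qS-P.$$
The eigenvalues of $\Sigma$ are $k,-qS,R,-P$. Let $F_0,F_1,F_2,F_3$ be the projections onto their eigenspaces, in this order, and let $m_1$ be the rank of $F_1$.
\end{notation}

\noindent
The following identities are checked by expanding both sides:
\begin{gather}
k=P^2+q^2(q+2)\mu=PR+(P+1)\mu=q(q+2)R-(q+1)P,\label{idk}\\
k-1=q(q+2)(R-q),\qquad b_2=PS,\qquad c_3=qR,\qquad qS=(q+1)R-P,\label{idb}\\
N=(q-1)P+q(q+1)\mu,\qquad k-R=(q+2)N-q(q+3)\mu.\label{idN}
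\end{gather}
We shall work with the integer matrix
$$G=q(q+1)I-qA+A_2=\mu^{-1}(A-RI)(A+PI).$$
It equals $g_0F_0+g_1F_1$, where $g_0=(k-R)(k+P)/\mu$ and $g_1=(qS+R)N/\mu$ are positive. So $G$ has rank $m_1+1$.

\begin{lemma}\label{lem:m1}
With reference to Notation \ref{not:three},
\begin{equation}\label{m1}
m_1=\frac{q(q+2)k(k-R)}{RN}.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $\mu c_3J$ is a monic cubic polynomial in $A$ which vanishes at the eigenvalues other than $k$. So $c_3J=(A+qSI)G$, and $qR|X|=(k+qS)g_0$. The trace of $G$ gives $q(q+1)|X|=g_0+m_1g_1$. Hence
$$Rm_1g_1=g_0\bigl((q+1)(k+qS)-R\bigr)=g_0(q+2)k$$
by (\ref{idk}) and (\ref{idb}). The same identities give $k+P=q(qS+R)$, so $g_0/g_1=q(k-R)/N$.
\end{proof}

\begin{lemma}\label{lem:musmall}
With reference to Notation \ref{not:three}, $\mu\le q^2$.
\end{lemma}
\begin{proof}
Take an edge $xy$. Consider the principal submatrix of $G$ on the $k-1$ other neighbours of $x$ and the $k-1$ other neighbours of $y$. Since $a_1=a_2=0$, two vertices from the same set are at distance 2, and two vertices from different sets are at distance 1 or 3. So modulo $q$ the submatrix is block diagonal, with two blocks $J-I$ of order $k-1$. Its determinant is congruent to $(k-2)^2\equiv1\pmod q$, and is therefore nonzero. Hence $m_1\ge2k-3$.

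Suppose $\mu\ge q^2+1$. Then $q(q+3)\mu-N=2q\mu-(q-1)P>0$, so $k-R<(q+1)N$ by (\ref{idN}). Also $R\ge q^3+q^2+2q-1$, so
$$8R-5q(q+1)(q+2)\ge(q-2)(3q^2-q+4)\ge0.$$
Now (\ref{m1}) gives $m_1<8k/5$. This is less than $2k-3$, since $k>P^2\ge25$, and we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:mudiv}
With reference to Notation \ref{not:three}, $\mu$ divides $(q-1)P$.
\end{lemma}
\begin{proof}
The eigenvalue $(q^2S^2-k)/\mu$ of $A_2$ is rational, hence an integer. Modulo $\mu$ we have $S\equiv P$ and $k\equiv P^2$. So $\mu$ divides $(q^2-1)P^2$, and in particular $\gcd(\mu,q)=1$.

The eigenvalue of $G\circ G=q^2(q+1)^2I+q^2A+A_2$ on $F_3V$ is
$$q^2(q+1)^2-q^2P+(P^2-k)/\mu=0.$$
Since $G\circ G$ differs from $g_1^2F_1\circ F_1$ by a combination of $F_0$ and $F_1$, we get $F_3(F_1\circ F_1)=0$. By Lemma \ref{lem:krein}, $F_3$ annihilates the entrywise product of any two vectors in $F_0V+F_1V$.

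Fix vertices $x,y$ at distance 2 and put $\xi=G\hat x\circ G\hat y$. This is an integer vector with $F_3\xi=0$. The matrix
$$B=(A+qSI)(A-RI)=\mu A_2+(qR-P)A+(k-qRS)I$$
annihilates $F_1V$ and $F_2V$. So all coordinates of $B\xi$ are equal. Let $Z$ be the set of vertices at distance 2 from both $x$ and $y$. For $z\in Z$ let $\gamma(z)$ be the number of common neighbours of $x,y,z$. We have $\xi(z)=1$. Each neighbour of $z$ is at distance 1 or 3 from $x$ and from $y$, so $(A\xi)(z)=q^2\gamma(z)$. Therefore the residue of $(qR-P)q^2\gamma(z)$ modulo $\mu$ is the same for all $z\in Z$. Since $qR-P\equiv(q-1)P\pmod\mu$ and $\gcd(\mu,q)=1$, it suffices to show that $\gamma$ takes both of the values 0 and 1.

We have $|Z|=p^2_{22}=k-2+b_2(c_3-1)/\mu$. Counting by way of the $\mu$ common neighbours of $x$ and $y$ gives
$$\sum_{z\in Z}\gamma(z)=\mu(k-2),\qquad \sum_{z\in Z}\gamma(z)(\gamma(z)-1)=\mu(\mu-1)(\mu-2).$$
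By Lemma \ref{lem:musmall}, $k>q^4\ge\mu^2$ and $c_3-1>q^2\mu\ge\mu^2$. If $\gamma$ never took the value 1, the second sum would be at least the first. This would give $(\mu-1)(\mu-2)\ge k-2$, which is false. If $\gamma$ never took the value 0, then $\mu(k-2)\ge|Z|$. This would give $(\mu-1)(k-2)\ge\mu(k-\mu)$, that is, $k\le(\mu-1)^2+1$, which is also false.
\end{proof}

\noindent
Put $g=\gcd(P,\mu)$. By (\ref{idk}), $g$ divides each of $P,\mu,R,S,k$. We write $P',\mu',R',S',k'$ for the quotients, so that
$$R'=P'+q\mu',\qquad S'=R'+\mu',\qquad k'=q(q+2)R'-(q+1)P'.$$

\begin{lemma}\label{lem:Rdiv}
With reference to Notation \ref{not:three}, $R'$ divides $(q+1)(q+2)$.
\end{lemma}
\begin{proof}
Since $\gcd(P',\mu')=1$ and $\gcd(P,q)=1$, the integer $R'$ is prime to each of $q$, $P'$, $\mu'$. By (\ref{idN}), $g$ divides $N$. So (\ref{m1}) shows that $R'$ divides $q(q+2)k'(k'-R')$. As $k'\equiv-(q+1)P'\pmod{R'}$, we find that $R'$ divides $(q+1)^2(q+2)$. By (\ref{idb}),
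$$k_3=\frac{k(k-1)b_2}{\mu c_3}=\frac{g(q+2)(R-q)k'P'S'}{\mu'R'}.$$
Modulo $R'$ the last numerator is congruent to $gq(q+1)(q+2)P'^2\mu'$. So $R'$ divides $g(q+1)(q+2)$. Finally $g$ is prime to $q+1$, because it divides $P=q(q+1)-1$. The result follows.
\end{proof}

\begin{theorem}\label{thm:almost}
An almost-bipartite distance-regular graph of diameter $d\ge3$ is $Q$-polynomial if and only if it is the $(2d+1)$-gon, the folded $(2d+1)$-cube, or the Odd graph $O_{d+1}$.
\end{theorem}
\begin{proof}
The graphs listed are $Q$-polynomial \cite[Theorem 1.1]{lt}. For the converse we must derive a contradiction from Notation \ref{not:three}.

By Lemma \ref{lem:mudiv}, $\mu'$ divides $q-1$. So
$$N'=N/\mu=(q-1)P'/\mu'+q(q+1)$$
is an integer. It is prime to $q$, since $\mu'N'\equiv-P'\pmod q$. By Lemma \ref{lem:Rdiv}, $e=(q+1)(q+2)/R'$ and $\ell=e\mu'$ are positive integers. From $R'=P'+q\mu'$ we get
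\begin{equation}\label{ell}
eP'=(q+1)(q+2)-q\ell,\qquad \ell N'=(q^2-1)(q+2)+2q\ell.
\end{equation}
Put $C=(q+2)k'/R'$. Then $C=q(q+2)^2-eP'$ is an integer, and (\ref{ell}) gives
$$C=\ell N'+q(q+2-\ell).$$
By (\ref{idN}) and (\ref{m1}),
$$m_1=\frac{qC\bigl((q+2)N'-q(q+3)\bigr)}{N'}.$$
So $N'$ divides $q^2(q+3)C$, and therefore it divides $(q+3)(q+2-\ell)$.

Lemma \ref{lem:musmall} gives $\mu<P$. So $\ell<eP'$, which by (\ref{ell}) means $\ell<q+2$. Thus $N'\le(q+3)(q+2-\ell)$, and
$$(q^2-1)(q+2)<\ell N'\le(q+3)\,\ell\,(q+2-\ell)\le(q+3)(q+2)^2/4.$$
This gives $3q^2-5q-10<0$, so $q=2$ and $P=5$. Lemmas \ref{lem:musmall} and \ref{lem:mudiv} now force $\mu=1$. But then $R'=7$ does not divide 12, contrary to Lemma \ref{lem:Rdiv}.
\end{proof}


\section{The classification}

We return to Notation \ref{not:main} and assemble the results.

\begin{theorem}\label{thm:main}
For a bipartite distance-regular graph $\Gamma$ of diameter $D\ge4$ and valency $k\ge3$, conditions (i)--(iv) below are equivalent.
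\begin{description}
\item[(i)] Equality holds in (\ref{bound}); that is, $\Gamma$ is taut or 2-homogeneous.
\item[(ii)] $\Gamma$ is antipodal, and 2-thin with respect to every vertex.
\item[(iii)] $b_{D-1}=1$, and $\Gamma$ is 2-thin with respect to some vertex.
\item[(iv)] $\Gamma$ is a hypercube, a doubled Odd graph, or an antipodal graph of diameter 4 or 5.
\end{description}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (iv) If $\Gamma$ is 2-homogeneous, apply Lemma \ref{lem:known}(i). Suppose $\Gamma$ is taut. If $D$ is even, then $D=4$ by Theorems \ref{thm:six} and \ref{thm:eight}. Also $b_3=1$ by Corollary \ref{cor:last}, so $\Gamma$ is antipodal by Lemma \ref{lem:std}(iii). If $D$ is odd, then $\Gamma$ is antipodal by Lemma \ref{lem:known}(ii), and it is the bipartite double of its quotient $\Sigma$. When $D\ge7$, Theorems \ref{thm:qpoly} and \ref{thm:almost} show that $\Sigma$ is the folded $D$-cube or an Odd graph. So $\Gamma$ is the $D$-cube or a doubled Odd graph.

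\medskip\noindent
(iv) $\Rightarrow$ (ii) A hypercube is antipodal, and all its irreducible $T$-modules are thin \cite{go}. A doubled Odd graph has $c_2=1$, $c_3=2$, $\theta_1=k-1$, $\theta_d=1$ and $\Delta=k-2$. So both sides of (\ref{bound}) equal $(k-1)^2(k-2)^3$, and Lemma \ref{lem:known}(ii) applies.

Now let $\Gamma$ be antipodal with $D\in\{4,5\}$, and let $W$ be an irreducible $T$-module with endpoint 2. Choose an eigenvector $v\in E_2^*W$ of $\breve A$, with eigenvalue $\eta$. Then $\langle v,s_2\rangle=0$ and $Av\in E_3^*V$. We claim that $(A_2v)(w)=0$ for $w\in\Gamma_4(x)$. If $D=4$, this holds because $\Gamma_2(x)\subseteq\Gamma_2(w)$. If $D=5$, the antipode $w'$ of $w$ is a neighbour of $x$, and a vertex of $\Gamma_2(x)$ lies in $\Gamma_2(w)$ exactly when it is not adjacent to $w'$. So $(A_2v)(w)=\langle v,s_2\rangle-(Av)(w')=0$. By the claim, $A^2v=(k+\mu\eta)v$. Hence $v$ and $Av$ span a $T$-module, which must be $W$. So $W$ is thin.

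\medskip\noindent
(ii) $\Rightarrow$ (iii) This follows from Lemma \ref{lem:std}(iii).

\medskip\noindent
(iii) $\Rightarrow$ (i) Let $\Gamma$ be 2-thin with respect to $x$. For $w\in\Gamma_D(x)$ we have
$$|\Gamma_2(x)\cap\Gamma_{D-2}(w)|=c_Dc_{D-1}/\mu=k_2,$$
so all of $\Gamma_2(x)$ is at distance $D-2$ from $w$. Let $W$ be an irreducible $T$-module with endpoint 2, and let $v\in E_2^*W$. Since $\langle v,s_2\rangle=0$, we get $(A_jv)(w)=0$ for all $j$. Hence $Mv\subseteq E_2^*W+\cdots+E_{D-1}^*W$. As $W$ is thin, $\dim Mv\le D-2$. So $v\in U_1$ or $v\in U_d$ by Lemma \ref{lem:mt}(iv). Such vectors $v$ span $U$, and Lemma \ref{lem:mt}(v) gives (i).
\end{proof}

\begin{corollary}\label{cor:taut}
With reference to Notation \ref{not:main}, $\Gamma$ is taut if and only if one of the following holds.
\begin{description}
\item[(i)] $D=4$, and $\Gamma$ is antipodal with classes of size at least 3.
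\item[(ii)] $D=5$, $\Delta\ne0$, and $\Gamma$ is the bipartite double of a strongly regular graph with $a_1=0$ and $a_2\ne0$.
\item[(iii)] $D\ge7$, and $\Gamma$ is a doubled Odd graph.
\end{description}
\end{corollary}
\begin{proof}
We select the graphs in Theorem \ref{thm:main}(iv) that have $\Delta\ne0$. Hypercubes have $\Delta=0$, and doubled Odd graphs have $\Delta=k-2$. If $\Gamma$ is antipodal with $D=4$, then its classes have size $1+k_4=k/\mu$, and $\Delta=(k-2)(k/\mu-2)$. For $D=5$ use Lemma \ref{lem:std}(iv), and note that the bipartite double of an almost-bipartite graph of diameter 2 is antipodal.
\end{proof}

\begin{remark}\rm
Cases (i) and (ii) of Corollary \ref{cor:taut} are included for completeness, and we claim no novelty for them; see \cite{mac2}, \cite{mac3}.
\end{remark}

\noindent
Finally, the parity hypothesis can also be removed from the other module-theoretic characterization of MacLean and Terwilliger \cite[Theorem 16.4]{mt}.

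\begin{corollary}
With reference to Notation \ref{not:main}, $\Gamma$ is taut if and only if $\Delta\ne0$ and every irreducible $T$-module $W$ with endpoint 2 is thin, with $\breve A$ acting on $E_2^*W$ as $\tilde\theta_1$ or $\tilde\theta_d$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:mt}(v) with the implication (i) $\Rightarrow$ (ii) of Theorem \ref{thm:main}.
\end{proof}


\section{Directions for further research}

A list of the taut graphs with $D\le5$ would have to decide, among other things, the possible orders of affine planes and the existence of a Moore graph of valency 57. The two problems below seem more approachable. The first is a special case of \cite[Problem 17.1]{mt}; see also \cite{mm1}, \cite{mm2}.

\begin{problem}\rm
With reference to Notation \ref{not:main}, suppose that there are exactly two isomorphism classes of irreducible $T$-modules with endpoint 2, and that both are thin. If $D$ is large, must $\Gamma$ be $Q$-polynomial or a doubled Odd graph?
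\end{problem}

\begin{problem}\rm
Theorem \ref{thm:main} classifies the 2-thin bipartite graphs with $D\ge6$ and $b_{D-1}=1$. Classify the 2-thin bipartite graphs of large diameter with $b_{D-1}>1$.
\end{problem}


\begin{thebibliography}{99}

\bibitem{bcn} A.~E. Brouwer, A.~M. Cohen and A. Neumaier, {\it Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{cgs} P.~J. Cameron, J.-M. Goethals and J.~J. Seidel, The Krein condition, spherical designs, Norton algebras and permutation groups, {\it Indag. Math.} 40 (1978), 196--206.

\bibitem{cj} K. Coolsaet and A. Juri\v{s}i\'c, Using equality in the Krein conditions to prove nonexistence of certain distance-regular graphs, {\it J. Combin. Theory Ser. A} 115 (2008), 1086--1095.

\bibitem{curtin} B. Curtin, 2-homogeneous bipartite distance-regular graphs, {\it Discrete Math.} 187 (1998), 39--70.

\bibitem{go} J.~T. Go, The Terwilliger algebra of the hypercube, {\it European J. Combin.} 23 (2002), 399--429.

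\bibitem{godsil} C.~D. Godsil, {\it Algebraic Combinatorics}, Chapman and Hall, New York, 1993.

\bibitem{jk1} A. Juri\v{s}i\'c and J. Koolen, A local approach to 1-homogeneous graphs, {\it Des. Codes Cryptogr.} 21 (2000), 127--147.

\bibitem{jk2} A. Juri\v{s}i\'c and J. Koolen, Krein parameters and antipodal tight graphs with diameter 3 and 4, {\it Discrete Math.} 244 (2002), 181--202.

\bibitem{jkt} A. Juri\v{s}i\'c, J. Koolen and P. Terwilliger, Tight distance-regular graphs, {\it J. Algebraic Combin.} 12 (2000), 163--197.

\bibitem{lang1} M.~S. Lang, Leaves in representation diagrams of bipartite distance-regular graphs, {\it J. Algebraic Combin.} 18 (2003), 245--254.

\bibitem{lang2} M.~S. Lang, A new inequality for bipartite distance-regular graphs, {\it J. Combin. Theory Ser. B} 90 (2004), 55--91.

\bibitem{lt} M.~S. Lang and P.~M. Terwilliger, Almost-bipartite distance-regular graphs with the $Q$-polynomial property, {\it European J. Combin.} 28 (2007), 258--265; arXiv:math/0508435.

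\bibitem{mac1} M.~S. MacLean, An inequality involving two eigenvalues of a bipartite distance-regular graph, {\it Discrete Math.} 225 (2000), 193--216.

\bibitem{mac2} M.~S. MacLean, Taut distance-regular graphs of odd diameter, {\it J. Algebraic Combin.} 17 (2003), 125--147.

\bibitem{mac3} M.~S. MacLean, Taut distance-regular graphs of even diameter, {\it J. Combin. Theory Ser. B} 91 (2004), 127--142.

\bibitem{mm1} M.~S. MacLean and \v{S}. Miklavi\v{c}, On bipartite distance-regular graphs with exactly two irreducible $T$-modules with endpoint two, {\it Linear Algebra Appl.} 515 (2017), 275--297.

\bibitem{mm2} M.~S. MacLean and \v{S}. Miklavi\v{c}, Bipartite distance-regular graphs and taut pairs of pseudo primitive idempotents, {\it Algebr. Comb.} 2 (2019), 499--520.

\bibitem{mt} M.~S. MacLean and P. Terwilliger, Taut distance-regular graphs and the subconstituent algebra, {\it Discrete Math.} 306 (2006), 1694--1721; arXiv:math/0508399.

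\bibitem{mt2} M.~S. MacLean and P. Terwilliger, The subconstituent algebra of a bipartite distance-regular graph; thin modules with endpoint two, {\it Discrete Math.} 308 (2008), 1230--1259.

\bibitem{mik} \v{S}. Miklavi\v{c}, A classification of $Q$-polynomial distance-regular graphs with girth 6, {\it Electron. J. Combin.} 32(4) (2025), P4.60.

\bibitem{nomura} K. Nomura, Spin models on bipartite distance-regular graphs, {\it J. Combin. Theory Ser. B} 64 (1995), 300--313.

\bibitem{terw} P. Terwilliger, The subconstituent algebra of an association scheme I, {\it J. Algebraic Combin.} 1 (1992), 363--388.

\end{thebibliography}

\end{document}
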